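# A Run-Length Law for an Impurity in the Fibonacci Quasicrystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the scattering strength of an on-site impurity in the Fibonacci hopping chain depends on its position, for every hopping ratio and every approximant, without perturbation theory. Moustaj, Kempkes and Morais Smith proposed that impurities are classified by the atomic/molecular renormalization path of their site. We show that in long chains each molecular letter must also carry an orientation. If the oriented path consists of runs of equal letters of lengths $r_0,\dots,r_R$, the logarithm of the typical amplification of the impurity is of order $\sqrt{r_1}+\dots+\sqrt{r_R}$, with matching upper and lower bounds. Bounded, intermediate and power-law amplification all occur within one unoriented class. At almost every site, an arbitrarily weak impurity acts on almost all states of a long ring like an infinitely strong one. The size at which this happens lies between two powers of the inverse impurity strength.

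## I. Introduction

Quasicrystals [1] are ordered without being periodic. Their sites have infinitely many inequivalent environments, so the response to a defect can depend on its position in a complicated way.

The Fibonacci chain is the standard setting for this question [2]. Its spectrum is governed by a trace map [3]. For strong modulation, the decimation of Niu and Nori [4] assigns to each site a renormalization path of atomic and molecular steps. Together with conumbering [5], these paths organize the wavefunctions [6]. Much is known rigorously about the clean chain [7,8], including the opening of all gaps in the on-site model [9,10].

Less is known about defects. Naumis and Aragón found that one impurity affects states throughout the spectrum [11]. Jagannathan, Jeena and Tarzia obtained nonuniversal crossover exponents for random hoppings numerically [12]. Mirror symmetry has been related to edge states in Refs. [13,14]. The closest work is that of Moustaj, Kempkes and Morais Smith [15]. Using numerics, mainly on 55 sites, and first-order perturbation theory, they found that weak impurities are grouped by the renormalization path of their site. They also described a transition regime in which part of the spectrum is almost undisturbed, and inferred that it ends at some crossover size. We know of no rigorous result on either the classification or the crossover.

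Here we treat both for a single impurity. We determine the state-averaged logarithmic amplification of the impurity, up to constants, at every site. We then prove that almost every site eventually cuts the ring. This resembles the Kane–Fisher effect [16], although no interaction is present. The proofs use the comb map of Marchenko and Ostrovskii [17], an elementary form of the Abel map for Dirichlet eigenvalues [18], and Makarov's idea of comparing Bloch functions with martingales [19].

Section II introduces the model and the oriented paths. Section III states the results, and Sec. IV concludes. The proofs are in the appendices.

## II. The Model

### A. Hopping chain and quasimomentum

Let $W_0=\mathsf s$, $W_1=\mathsf w$ and $W_{n+1}=W_nW_{n-1}$. Write $F_n=|W_n|$, $F_{-1}=0$ and $\phi=(1+\sqrt5)/2$. Fix $N\ge3$ and put $L=F_N$. Repeating $W_N$ periodically, with $\mathsf s\mapsto1$ and $\mathsf w\mapsto\rho\in(0,1)$, defines the hoppings in

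$$H=-\sum_j t_j\big(|j\rangle\langle j+1|+|j+1\rangle\langle j|\big).$$

We use $H$ on $\mathbb Z$ and on the *ring* $\mathbb Z/L\mathbb Z$. The overall sign is a convention. Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $\rho$.

We need the following facts about periodic Jacobi operators [17,20]. The spectrum $\sigma$ on $\mathbb Z$ consists of $L$ bands. The trace of the transfer matrix over a period is $2\cos L\Theta(z)$. The quasimomentum $\Theta=k+iy$ maps the upper half-plane conformally onto a comb

$$\mathcal C=\{0<k<\pi,\ y>0\}\setminus\bigcup_{j=1}^{L-1}\{\pi j/L+iy:\ 0<y\le h_j\}.$$

The bands go to the base, and gap $j$ goes to the two sides of slit $j$. The Lyapunov exponent $\gamma(z)=y$ extends harmonically to $\mathbb C\setminus\sigma$, with $\gamma(\bar z)=\gamma(z)$.

The density of states is $dk/\pi$. Averages $\langle\cdot\rangle$ and fractions of states refer to this measure. With $\bar t$ the geometric mean of the hoppings, the Thouless formula reads

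$$\gamma(z)=\langle\ln|z-E|\rangle-\ln\bar t. \tag{1}$$

The Green function $G_m(z)=\langle m|(H-z)^{-1}|m\rangle$ on $\mathbb Z$ is a Herglotz function: it maps the upper half-plane into itself. It is purely imaginary on the bands, its mean over a period is $i\Theta'(z)$, and

$$|G_m(z)|=\frac{\prod_{j=1}^{L-1}|z-\mu_j|}{\bar t^{\,L}\,|2\sin L\Theta|}. \tag{2}$$

The Dirichlet eigenvalues $\mu_j$ are those of the ring with site $m$ deleted. Exactly one lies in the closure of each gap.

### B. Oriented renormalization paths

A site is *atomic* if both its bonds are weak, and *molecular* otherwise. Atomic decimation keeps the atomic sites. Molecular decimation replaces each strong bond by its midpoint [4,6].

We keep the original length unit. The chain at *level* $n$ is then the repetition of $W_{N-n}$, with strong bonds of length $F_n$ and weak bonds of length $F_{n+1}$. Start at level $0$ from the point $b_0=m$, and record one letter per step:

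- $\mathsf A$ if $b_n$ is atomic. Then $b_{n+3}=b_n$.
- $\mathsf M_+$ or $\mathsf M_-$ if $b_n$ is the left or right end of a strong bond. Then $b_{n+2}=b_n\pm F_n/2$.

Stop when one site per period remains, at level $N-1$ or $N$. The resulting word is the *oriented path* of $m$, and it determines $m$ modulo $L$. Erasing the signs gives the path of Ref. [15], up to a possible extra final letter.

Every renormalized bond stands for a palindromic block. The final point $b_*\in\frac12\mathbb Z$ is therefore a mirror centre of the original chain. If the molecular steps start at levels $n_i$ and have signs $\varepsilon_i$, then

$$D:=2(b_*-m)=\sum_i\varepsilon_iF_{n_i}. \tag{3}$$

A *run* is a maximal block of equal letters, and a *turn* is a junction between two runs. We write $r_0,\dots,r_R$ for the run lengths, so that $R$ is the number of turns.

## III. Introducing an Impurity

Add the term $V|m\rangle\langle m|$, with $V\ne0$ real. On $\mathbb Z$, a Bloch wave is transmitted with amplitude $1/(1+VG_m(E+i0))$. Its transmission probability is exactly

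$$\mathcal T(E)=\frac1{1+g(E)^2},\qquad g(E)=|V\,G_m(E+i0)|.$$

Thus $g$ is the dimensionless strength of the impurity. Equations (1) and (2), with $\langle\ln|2\sin Lk|\rangle=0$, give the sum rule

$$\langle\ln g\rangle=\ln\frac{|V|}{\bar t}+\Gamma(m),\qquad \Gamma(m)=\sum_{j=1}^{L-1}\gamma(\mu_j)\ge0. \tag{4}$$

The chain amplifies the impurity by the typical factor $e^{\Gamma(m)}$. The sum rule is elementary, and our task is to evaluate $\Gamma$.

### A. Organizing the sites: runs of the path

**Theorem 1.** *For every $\rho\in(0,1)$, uniformly in $N$ and in the site $m$,*

$$1+\Gamma(m)\ \asymp\ 1+\sum_{i=1}^{R}\sqrt{r_i}. \tag{5}$$

The first run does not contribute. Since $N\asymp\ln L$, we obtain the following examples for large $L$.

| Oriented path | $\Gamma(m)$ |
|---|---|
| $\mathsf{AA}\cdots\mathsf A$ or $\mathsf M_+\mathsf M_+\cdots\mathsf M_+$ | $O(1)$ |
| $\mathsf M_+\mathsf A\cdots\mathsf A$ or $\mathsf M_-\mathsf M_+\cdots\mathsf M_+$ | $\asymp\sqrt{\ln L}$ |
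| $\mathsf M_+\mathsf M_-\mathsf M_+\mathsf M_-\cdots$ | $\asymp\ln L$ |

Every row contains a site with unoriented path $\mathsf{MM}\cdots\mathsf M$. The unoriented path therefore does not even decide whether the amplification stays bounded. This is compatible with the grouping seen on 55 sites [15], where paths have at most four letters.

The mechanism is mirror symmetry. Ref. [15] considered this explanation and set it aside, because a weakly disruptive molecular site had no symmetric surroundings. It works once we admit centres away from the impurity, centres on bonds, and centres whose two adjacent bonds differ. During a run the site stays close to such a centre. Even and odd amplitudes then make opposite random walks on a logarithmic scale. An impurity off the centre couples to the larger one, which produces the square root. Each turn breaks the symmetry at one scale.

### B. Reflection and the cutting of the ring

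The amplification is shared by almost all states.

**Theorem 2.** *At any site, the fraction of states with $g\le|V|e^{cR}$ is at most $Ce^{-cR^2/N}$. Moreover,*

$$\big\langle\,|\ln(g/|V|)|\,\big\rangle\le\Gamma(m)+C\sqrt N.$$

The sum in (5) is at most $\sqrt{RN}$. Along a sequence of sites with $R=o(N)$, almost all states thus have $g=|V|L^{o(1)}$. If instead $R\ge cN$, almost all states are transmitted with a probability that vanishes as a power of $L$.

We now turn to the eigenvectors of the ring, the setting of Ref. [15]. All eigenvectors are normalized, and distances are in $\ell^2$.

**Theorem 3.** *There are $\kappa,\kappa'>0$, depending only on $\rho$, such that the following holds for large $L$.*

*(i) If $|V|\le L^{-\kappa'}$, then for every site, each eigenvector of the perturbed ring is within $1/L$ of an eigenvector of the clean ring.*

*(ii) For all but $\sqrt L$ sites $m$ and every $|V|\ge L^{-\kappa}$, all but $CL^{1-\kappa}$ eigenvectors of the perturbed ring are within $CL^{-\kappa}$ of an eigenvector of the open chain obtained by deleting $m$.*

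For typical sites the crossover size therefore lies between $|V|^{-1/\kappa'}$ and $|V|^{-1/\kappa}$. The atomic and molecular parts of the spectrum each hold a fixed fraction of the states. Beyond the crossover, almost all states in both parts see an effectively infinite barrier, whatever the type of the impurity site.

## IV. Conclusion

The typical amplification of an impurity is determined, up to constants in its logarithm, by the run lengths of its oriented renormalization path. It grows as a power of the size exactly when turns have positive density. This is the case at almost every site, so there the distinction between weak and strong impurities is a finite-size effect.

The results hold for every $0<\rho<1$, but the constants are not uniform in $\rho$, and we have not computed the crossover exponent. We have also not treated the participation ratios or the superposition of several impurities studied in Ref. [15]. It would be interesting to know whether these follow the runs as well.

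## Appendix A: Geometry of turns and runs

In all proofs we may assume that $N$ is large. Write $\|x\|$ for the distance from a real number $x$ to $\mathbb Z$. The continued fraction of $F_{N-1}/L$ has bounded entries, which gives two standard facts:

- $\|qF_{N-1}/L\|\ge c/|q|$ for $0<|q|<L$.
- The points $qF_{N-1}/L$ with $|q|\le Q$ are $C/Q$-dense modulo $1$, for $1\le Q\le L/2$.

By induction,

$$F_{N-j}\equiv\pm F_{j-1}F_{N-1}\pmod L. \tag{A1}$$

**Lemma 1.** *Put $\theta_j=DF_{N-j}/L$ and $Q_j=\|\theta_j\|^2+\|\theta_{j+1}\|^2$. Then $\sum_{j=0}^{N-1}Q_j\ge cR-C$.*

*Proof.* Consider a turn at level $n$. With $\bar\phi=-1/\phi$, set

$$u=\sum_{n_i<n}\varepsilon_i\phi^{n_i-n},\qquad v=\sum_{n_i\ge n}\varepsilon_i\bar\phi^{\,n_i-n}.$$

Then $|u|\le1/\phi$ and $|v|\le\phi$. Binet's formula and the integrality of $(\phi^j-\bar\phi^j)/\sqrt5$ give, for $p=0,1$,

$$\theta_{n+1-p}\equiv\frac{\phi^pu+\bar\phi^{\,p}v}{\sqrt5}+O(\phi^{-n}+\phi^{n-N})\pmod 1.$$

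Both main terms are integers exactly when $(u,v)=(\xi,-\bar\xi)$, with $\xi\in\mathbb Z[\phi]$ and $\bar\xi$ its Galois conjugate. Since $\xi\bar\xi$ is an integer, the only such points in our rectangle are $(0,0)$ and $\pm(1/\phi,\phi)$.

If the letter before the turn is $\mathsf A$, then $|u|\le\phi^{-4}$. If it is $\mathsf M_\varepsilon$, then $\varepsilon u\ge\phi^{-4}$. If the letter after the turn is $\mathsf A$, then $|v|\le\phi^{-2}$. If it is $\mathsf M_\varepsilon$, then $\varepsilon v\ge\phi^{-2}$.

The two letters differ, so $(u,v)$ lies in a fixed compact set avoiding the three points. Hence $Q_n\ge c$, except for boundedly many turns near levels $0$ and $N$. ∎

**Lemma 2.** *Let a run lead from level $n$ to level $n'$. There is $b\in\frac12\mathbb Z$ about which the hoppings are mirror symmetric up to distance $c\phi^{n'}$, except that, if $b$ is a site, its two bonds may differ. For the first run $b=m$. For the others $|m-b|\asymp\phi^n$.*

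*Proof.* For an $\mathsf A$-run take $b=b_n=b_{n'}$. For an $\mathsf M_\varepsilon$-run take

$$b=b_n-\tfrac\varepsilon2F_{n-1}=b_{n'}-\tfrac\varepsilon2F_{n'-1}.$$

If $n=0$, then $b=m$. A sum of nonadjacent Fibonacci numbers with indices at most $j$ is at most $F_{j+1}$. This gives $|m-b|\le C\phi^n$, and the following lower bounds for $2|m-b|$:

- $F_{n-2}-F_{n-3}$ for an $\mathsf A$-run after a molecular letter (here $n\neq3$);
- $F_{n-1}$ for an $\mathsf M_\varepsilon$-run after $\mathsf M_{-\varepsilon}$;
- $F_{n-1}-F_{n-4}$ for an $\mathsf M_\varepsilon$-run after $\mathsf A$.

Next, the indicator that bond $j$ is strong equals $\nu_{j+1}-\nu_j$, where $\nu_j=\lfloor(jF_{N-2}+j_0)/L\rfloor$ for some $j_0$ [21]. Reflecting the chain in $b$ is the same as shifting it by $2(b_*-b)$. This shift is a signed sum of distinct Fibonacci numbers with indices at least $n'-1$. By (A1), it changes $j_0$ by $O(L\phi^{-n'})$ modulo $L$.

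Up to an additive constant, $\nu_j$ therefore changes only at sites where $jF_{N-2}/L$ lies in an arc of length $O(\phi^{-n'})$. These sites are at least $c\phi^{n'}$ apart. For large $n'$, the chain and its reflection differ exactly on the bonds adjacent to them. Their set is thus symmetric about $b$, so any such site other than $b$ is at distance at least $c\phi^{n'}/2$ from $b$. For bounded $n'$ the symmetry claim is empty. ∎

## Appendix B: Estimates for the clean chain

These estimates are auxiliary, and we prove them in the form needed. Lemma 3 is a quantitative version of Sütő's escape argument [7,8].

### 1. Traces and gaps

The vector $\Psi(j)=(\psi(j),t_{j-1}\psi(j-1))$ is propagated by

$$T(t_j)=\begin{pmatrix}-z/t_j&-1/t_j\\ t_j&0\end{pmatrix}.$$

The transfer matrices of the words $W_n$ satisfy $M_{n+1}=M_{n-1}M_n$, with $M_{-1}=\operatorname{diag}(1/\rho,\rho)$. Put $x_n=\operatorname{tr}M_n$ and $a=x_{-1}=\rho+1/\rho>2$. Then [3,8]

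$$x_{n+2}=x_{n+1}x_n-x_{n-1},\qquad x_{n+1}^2+x_n^2+x_{n-1}^2-x_{n+1}x_nx_{n-1}=a^2. \tag{B1}$$

Let $n(z)\le\infty$ be the least $n\ge0$ with $|x_n|,|x_{n+1}|>a$.

**Lemma 3.** *Let $|z|\le C$ and $n=n(z)$. For each fixed $K$, the traces $x_j$ with $j\le n+K$ are uniformly bounded. For $j\ge n$,*

$$|x_{j-1}|\le|x_{j+1}|,\qquad |x_{j+2}|\ge\tfrac12|x_jx_{j+1}|,\qquad |x_j|\ge2(a/2)^{F_{j-n}}. \tag{B2}$$

*If $n\le N$, then $\gamma(z)\asymp1/F_n$ and*

$$\ln|x_j|=\gamma(z)F_j+O(\phi^{n-j})\qquad(n\le j\le N). \tag{B3}$$

*Proof.* If $j<n$ and $|x_j|>a$, both neighbours of $x_j$ have modulus at most $a$, so the invariant bounds $x_j$. The recursion bounds any fixed number of further terms. Since $|x_{n-1}|\le a$, (B2) follows by induction.

Consequently $\ln|x_{j+2}|=\ln|x_{j+1}|+\ln|x_j|+O(1/|x_j|)$, with doubly exponentially small errors. Solving this linear recursion gives $\ln|x_j|=\gamma_\infty F_j+O(\phi^{n-j})$ for some $\gamma_\infty$. For $n\le N$ we have $L\gamma=\ln|x_N|+O(1/|x_N|)$, which lets us replace $\gamma_\infty$ by $\gamma$.

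Taking $j=n$ in (B3) gives $\gamma\le C/F_n$. The reverse bound follows from (B2) and $|x_N|\le2e^{L\gamma}$. ∎

Fix $y_*=C_0/L$, with $C_0\geq1$ so large that $\gamma(z)\ge y_*/2$ forces $n(z)\le N-3$.

**Lemma 4.** *Label gap $j$ by $q$, where $j\equiv qF_{N-1}\pmod L$ and $|q|\le L/2$. Then $h_j\asymp1/|q|$. Every gap contains a point with $|x_N|=a$.*

*Proof.* The word $W_N$ is a palindrome followed by two different letters [21]. Delete the site between these two bonds. Every Dirichlet eigenvector is then even or odd, so its Floquet multiplier has modulus $\rho^{\pm1}$. This proves the last claim and gives $h_j\ge L^{-1}\ln(1/\rho)$.

For real $E$, lift the action of $M_n$ on directions to $\mathbb R$, measuring angles in units of $\pi$. By oscillation theory [20], the lifts can be chosen to obey the matrix recursion, with translation numbers $\tau_n(E)$ that increase continuously from $0$ to $F_n$. On the bands of $W_n$ we have $x_n=2\cos\pi\tau_n$. On its $i$th closed gap, $\tau_n=i$ and $(-1)^ix_n\ge2$.

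Translation numbers are additive up to an error of at most $1$ [22]. Hence $d_n=\tau_nF_{n+1}-\tau_{n+1}F_n$ satisfies $|d_{n+1}+d_n|\le F_{n+1}$, and so

$$|d_n|\le CF_n. \tag{B4}$$

*Upper bound.* We may assume $h_j\ge y_*$. Take $E$ in gap $j$ with $\gamma(E)=h_j$, and put $n=n(E)$. For $i\ge n$ the $\tau_i$ are integers, and $x_{i+2}$ has the sign of $x_ix_{i+1}$. Thus $\tau_{i+2}-\tau_{i+1}-\tau_i$ is even, hence zero. It follows that $|d_{N-1}|=|d_n|$. Cassini's identity gives $d_{N-1}\equiv\pm q\pmod L$, so $|q|\le CF_n\le C/h_j$.

*Lower bound.* Choose integers with $p_{i+2}=p_{i+1}+p_i$, $p_N=j$ and $|p_iF_{i+1}-p_{i+1}F_i|=|q|$. Shift the $i$th lift by $-p_i$. The shifted lifts $\tilde M_i$ still obey the recursion, and have translation numbers $s_i=\tau_i-p_i$. The numbers $\hat x_i=(-1)^{p_i}x_i$ satisfy (B1).

Let $n_0$ be least with $F_{n_0}\ge|q|$, and put $n=n_0+K$ for a large constant $K$. If $n+2>N$, the bound $h_j\ge c/L$ suffices. Otherwise $|p_{n+2}/F_{n+2}-j/L|\le|q|/F_{n+2}^2$, while $\|j/L\|\ge c/|q|$. Hence $0<p_{n+2}<F_{n+2}$, and there is an $E$ with $s_n+s_{n+1}=0$.

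Suppose $s_n\ne0$. We use the following observation. If lifts $P$ and $P'$ have positive translation numbers, both advance every point, and a positive word in them containing $P$ exactly $l$ times has translation number at least $l\tau(P)$. Indeed, after conjugation by $p^{-1}\sum_{i<p}P^i$, the map $P$ advances every point by at least $\tau(P)-1/p$, and $p$ is arbitrary.

Apply this to $\tilde M_{i-1}=\tilde M_{i+1}\tilde M_i^{-1}$. The signs of the $s_i$ alternate for $i\le n+1$, and

$$|s_{n-1}|,\ |s_n|,\ |s_{n+1}|\le C\phi^{-K}|s_{n_0}|.$$

By (B4) and the alternation, $|s_{n_0}|\le C$. So $\hat x_{n-1},\hat x_n,\hat x_{n+1}$ are all close to $2$, and the invariant is close to $4$. For large $K$ this contradicts $a^2>4$.

Therefore $s_n=s_{n+1}=0$ and $\hat x_n,\hat x_{n+1}\ge2$. Viewed as a quadratic in its third variable, the invariant has roots $\hat x_{n-1}$ and $\hat x_{n+2}$. With $\lambda=\sqrt{a^2-4}$, the larger root is at least $\frac12\hat x_n\hat x_{n+1}+\lambda$.

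If the larger root were $\hat x_{n-1}$, the sequence would increase backwards and give $a=|x_{-1}|\ge2+\lambda$, which is false. Thus it increases forwards, and $\hat x_i\ge2+\lambda>a$ for $i\ge n+2$. The parity argument above gives $s_i=0$ for all $i\ge n$. So $E$ lies in gap $j$, and Lemma 3 gives $\gamma(E)\ge c/F_{n+2}\ge c/|q|$. ∎

### 2. Decaying solutions

For $\Theta\in\mathcal C$, put

$$d(\Theta)=\operatorname{dist}(\Theta,\partial\mathcal C),\qquad \ell(\Theta)=1+\ln(y/d).$$

The Schwarz–Pick lemma, applied to the inverse of $\Theta$, gives

$$|\Theta'(z)|\operatorname{Im}z\ge d/2. \tag{B5}$$

For $b\in\frac12\mathbb Z$ we define coordinates $e,o$ on solutions of $H\psi=z\psi$. If $b$ is a site,

$$e=\psi(b),\qquad o=t_b\psi(b+1)+\frac{t_b^2\,z}{t_b^2+t_{b-1}^2}\,\psi(b).$$

If $b$ is the midpoint of a bond with hopping $t$, then $e$ and $o$ are $\sqrt{t/2}\,[\psi(b+\frac12)\pm\psi(b-\frac12)]$, respectively.

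Let $\psi_+$ decay to the right, and put $\psi_-(j)=\psi_+(2b_*-j)$. Normalize so that $G_j=\psi_+(j)\psi_-(j)$. Write $e_\pm,o_\pm$ for their coordinates at $b$, and set

$$f_\pm=\pm o_\pm/e_\pm,\qquad J_\pm(b)=|e_\pm|\exp\big(\pm y(b-b_*)\big).$$

The functions $J_\pm$ are $L$-periodic. Constancy of the Wronskian and summation by parts give

$$G_b:=e_+e_-=\frac{-1}{f_++f_-},\qquad |e_\pm|^2\operatorname{Im}f_\pm\ge\operatorname{Im}z\sum_{\pm(j-b)>0}|\psi_\pm(j)|^2. \tag{B6}$$

In particular, $f_\pm$ are Herglotz functions.

**Lemma 5.** *Let $y_*/2\le y\le2$. For every $b\in\frac12\mathbb Z$,*

$$\ln J_\pm(b)^2=\ln|G_b|+O(\ell),\qquad \operatorname{Im}f_\pm\ge e^{-C\ell}|f_++f_-|. \tag{B7}$$

*Suppose also that $d\ge cy$. For each $\eta>0$ there is $K$ with the following property. If the solution $\psi$ with coordinates $(1,f)$ satisfies*

$$\operatorname{Im}z\sum_{b<j\le b+K/y}|\psi(j)|^2\le\operatorname{Im}f, \tag{B8}$$

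*then $|f-f_+|\le\eta|f_++f_-|$.*

*Proof.* Put $n=n(z)$, so that $F_n\asymp1/y$.

*Step 1: a bounded frame.* The commutator of $M_n$ and $M_{n+1}$ has trace $a^2-2$, hence eigenvalues $\rho^{\pm2}$. In particular the two matrices have no common eigenvector.

In an eigenbasis of the commutator, the diagonal entries of $M_n$, $M_{n+1}$ and $M_nM_{n+1}$ are linear combinations of traces of fixed words. These traces are polynomials in $x_n,x_{n+1},x_{n+2}$, so they are bounded. Hence every product of an upper and a lower off-diagonal entry of $M_n,M_{n+1}$ is bounded. Rescaling one basis vector makes both matrices bounded. We use the Euclidean norm of this basis.

*Step 2: growth of products.* Put $P_j=M_j/x_j$. The Cayley–Hamilton theorem gives $M_{j+2}=x_{j+1}M_j-M_{j-1}^{-1}$, that is,

$$P_{j+2}-P_j=\frac{x_{j-1}}{x_{j+2}}(P_j+P_{j-1}-1)\qquad(j\ge n+1).$$

The coefficient has modulus at most $2/|x_j|$. So the $P_j$ converge along even and odd $j$ to bounded limits $\Pi_0,\Pi_1$, with uniformly summable errors. The identities $M_j^2=x_jM_j-1$ and $M_jM_{j+1}=M_{j+2}$ imply $\Pi_i\Pi_{i'}=\Pi_i$. Expanding around these limits bounds any product of the $P_j$ in which each index occurs at most twice.

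Tile the chain by $W_{n+1}$ and $W_n$. The stretch between two tile boundaries $p<p'\le p+L$ is a concatenation of words $W_j$ with $n\le j\le N$, each used at most twice. By (B3), its transfer matrix has norm at most $Ce^{y(p'-p)}$, and so does the inverse. Hence each of the periodic functions $e^{\pm yp}\|\Psi_\pm(p)\|$ is constant over tile boundaries, up to bounded factors.

*Step 3: mass in a window.* The sum of $|\psi|^2$ over a tile is a Hermitian form in the initial vector $v$. The form for $W_n$ is at most the form for $W_{n+1}$. If the latter has norm $\beta_0$, it is at least $\beta_0|\langle v_0,v\rangle|^2$ for some unit vector $v_0$.

Every window of length $C/y$ contains the block $W_{n+1}W_{n+1}W_nW_{n+1}$. Its three long tiles have initial vectors $M_{n+1}^{-1}v$, $v$ and $M_nM_{n+1}v$. They cannot all be orthogonal to $v_0$, since there is no common eigenvector. Bounded pairs with the given commutator trace form a compact set, so the block carries mass at least $c\beta_0\|v\|^2$.

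By Step 2, the sum of $J_\pm^2$ over the window is therefore at least $c/y$ times the mean of $J_\pm^2$ over a period. Mirror symmetry makes the two means equal. Each is then at least the mean of $J_+J_-=|G_j|$, which is at least $|\Theta'|$. By (B5),

$$\operatorname{Im}z\sum_{j\in\text{window}}J_\pm(j)^2\ge c\,d/y. \tag{B9}$$

*Step 4: conclusions.* Put $\Lambda=|f_++f_-|$. Equations (B6) and (B9) give $J_\pm(b)^2\operatorname{Im}f_\pm\ge cd/y$. Since $\operatorname{Im}f_\pm\le\Lambda$ and $J_+J_-\Lambda=1$, (B7) follows.

For the last claim, use the seminorm whose square is the left side of (B8). We have

$$\psi-\frac{\psi_+}{e_+}=\frac{f-f_+}{f_++f_-}\Big(\frac{\psi_+}{e_+}-\frac{\psi_-}{e_-}\Big).$$

By (B6), $\|\psi_+/e_+\|\le\sqrt\Lambda$. By (B7) and (B9), $\|\psi_-/e_-\|\ge ce^K\sqrt\Lambda$ for large $K$. Thus $x=|f-f_+|/\Lambda$ satisfies $x(ce^K-1)\le2+\sqrt x$, which forces $x\le\eta$ for large $K$. ∎

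## Appendix C: Averaging over spectral clusters

For $y_*/2\le y\le1$, a *$y$-cluster* is a maximal open interval $I\subset(0,\pi)$ containing no foot of a slit of height at least $y$. Lemma 4 and the arithmetic facts of Appendix A give $|I|\asymp y$.

The feet of slits of height at least $y/2$ are $cy$-separated. So the mean of $\ell$ over $I+iy$ is bounded, and this segment contains a point with $d\ge cy$. The *apex* $\Theta_I=\operatorname{mid}(I)+2iy$ also has $d\ge cy$.

Call a real function on $\mathcal C$ *tame* if its gradient is at most $C/d$. By Schwarz–Pick and (B5), $\ln|f|$ is tame for every Herglotz function $f$.

Apexes of nested clusters at comparable heights are joined by a vertical and a horizontal segment on which $d\ge cy$. A tame function changes by $O(1)$ between them. On the segment from a point $\Theta\in I+iy$ to the apex, at distance $r$ from $\Theta$, we have $d\ge\max(cr,d(\Theta)-r)$. Integrating the gradient gives, for tame $v$,

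$$|v(k+is)-v(\Theta_I)|\le C\ell(k+is)\qquad(k\in I,\ y/2\le s\le y). \tag{C1}$$

Fix a smooth nonincreasing function $\omega$ that equals $1$ on $[0,\frac12]$ and $0$ on $[\frac34,\infty)$. Put $\chi_y(s)=s\,\omega(s/y)$. For $y_*\le y\le1$, define on each $y$-cluster

$$\mathcal A_yv=-\frac1{|I|}\int_I\int_{y/2}^{y}\chi_y''(s)\,v(k+is)\,ds\,dk.$$

This is a signed average with total weight $1$ and bounded total variation. If $v=O(\ell)$, then $\mathcal A_yv=O(1)$. If $v$ is tame, then $\mathcal A_yv=v(\Theta_I)+O(1)$.

Now let $v$ be a difference of subharmonic functions on $\mathbb C\setminus\sigma$, with $v(\bar z)=v(z)$. Let $\Omega_I$ be the part of $\{0<\gamma<y\}$ lying over $I$, including both half-planes and the gap points joining them. For $y'\le y$, the function $\chi=\chi_y-\chi_{y'}$ is nonnegative and compactly supported in $(0,y)$. Since $\Delta(\chi\circ\gamma)=\chi''(\gamma)|\Theta'|^2$, integration by parts gives

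$$\frac1{|I|}\int_I\mathcal A_{y'}v\,dk-\mathcal A_yv=\frac1{2|I|}\int_{\Omega_I}(\chi_y-\chi_{y'})(\gamma)\,\Delta v. \tag{C2}$$

The cluster partitions refine as $y$ decreases. Equation (C2) is thus the conditional drift of the process $\mathcal A_yv$ under $dk/\pi$.

For $v=\ln|G_m|$ we have $\Delta v=2\pi\sum_j\delta_{\mu_j}$ off $\sigma$, so

$$\Gamma(y',y):=\sum_j(\chi_y-\chi_{y'})(\gamma(\mu_j))=\langle\mathcal A_{y'}\ln|G_m|\rangle-\langle\mathcal A_y\ln|G_m|\rangle. \tag{C3}$$

Slit heights are bounded, and only boundedly many exceed $\frac12$. Hence

$$\Gamma(m)=\Gamma(y,1)+O(1)\qquad\text{if }y\asymp1/L. \tag{C4}$$

At the apexes of the $1$-clusters, $\ln|G_m|=O(1)$, by tameness and $G_m\sim-1/z$. On a band, $G_m$ is imaginary. So $\log G_m$ extends by reflection to the whole vertical strip through the band, with bounded imaginary part. Its derivative is at most $C$ divided by the distance to the sides of the strip. For $k$ in a $y_*$-cluster $I$, this gives

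$$\ln|G_m(E(k)+i0)|=\ln|G_m(\Theta_I)|+O\Big(1+\ln\frac1{|\sin Lk|}\Big). \tag{C5}$$

## Appendix D: Proofs of Theorems 1 and 2

### 1. Contribution of the turns

Set

$$\Phi=\ln\big(J_+(m)^2+J_-(m)^2\big),\qquad B=\frac{\psi_+(m)}{\psi_-(m)}\,e^{iD\Theta}.$$

Then $|B|=J_+(m)/J_-(m)$. By (B7), $\Phi=\ln|G_m|+O(\ell)$ and $\ln|B|=O(\ell)$.

Locally off $\sigma$, the functions $J_\pm(m)$ are moduli of holomorphic functions with no common zero. Therefore $\Phi$ is smooth there, and

$$\Delta\Phi=\frac{4|B'|^2}{(1+|B|^2)^2}.$$

This is the squared speed of $B$ on the Riemann sphere.

The ratio $\psi_+(m)/\psi_-(m)$ is real on the gaps. At an endpoint $k$ of an $s$-cluster $I'$, the value of $B$ at height $s$ thus lies on the great circle $e^{iDk}\mathbb R\cup\{\infty\}$. Somewhere on $I'+is$ we have $|B|\asymp1$. The image of this segment therefore has spherical length at least $c\|D|I'|/\pi\|$. By Cauchy–Schwarz, in the coordinate $\Theta$,

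$$\int_{I'}\Delta\Phi(k+is)\,dk\ge\frac cs\,\big\|D|I'|/\pi\big\|^2. \tag{D1}$$

Choose $j=j(y)=\log_\phi(1/y)+O(1)$ so that $\pi F_{N-j}/L$ is smaller than every $y$-cluster. Translate the left endpoint of a $y$-cluster $I$ by $\pi F_{N-j}/L$ or by $\pi F_{N-j-1}/L$. By (A1), the new points have labels $O(1/y)$. By Lemma 4, their slits have height at least $2y/K_1$, for a large constant $K_1$.

Let $y/K_1\le s\le2y/K_1$. The new points are then endpoints of $s$-clusters, and $I$ contains boundedly many $s$-clusters. The triangle inequality gives

$$\sum_{I'\subset I}\big\|D|I'|/\pi\big\|^2\ge cQ_j.$$

On this range $\chi_y(s)-\chi_{y/K_1}(s)=s$. By (C2) and (D1), the conditional drift of $\mathcal A_y\Phi$ from $y$ to $y/K_1$ is at least $cQ_{j(y)}$, on every cluster.

Now follow the heights $y=K_1^{-i}$ down to the last one above $y_*$. Since $\theta_{j-1}=\theta_j+\theta_{j+1}$, neighbouring $Q_j$ are comparable. By Lemma 1, the accumulated drift is at least $cR-C$ for every $k$. Averaging and using (C3) and (C4), we obtain

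$$\Gamma(m)\ge cR-C. \tag{D2}$$

*Proof of Theorem 2.* The process $\mathcal A_y\Phi$ starts at $O(1)$ and has $O(N)$ steps. Its increments are bounded, because $\ln|G_m|$ is tame. By Azuma's inequality, its final value is at least $cR/2-C$ outside a fraction $e^{-cR^2/N}$ of the states.

The error in (C5) exceeds a small multiple of $R$ only on a fraction $Ce^{-cR}$. Since $R\le N$, the first claim follows after adjusting constants.

For the second claim, the accumulated drift is nonnegative with mean $\Gamma(m)+O(1)$. The martingale part has $L^2$ norm $O(\sqrt N)$, and the error in (C5) has bounded mean. ∎

### 2. Contribution of a run

Put $y(n)=\min(1,K_2\phi^{-n})$, where $K_2$ is a large constant. For a run from level $n$ to level $n'$, let $y_1=y(n)$ and $y_2=y(n')$.

**Lemma 6.** *For the first run, $\Gamma(y_2,y_1)\le C$. For any other run,*

$$c\sqrt{n'-n}-C\le\Gamma(y_2,y_1)\le C\sqrt{n'-n}.$$

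*Proof.* If $y_2=1$, then $n'$ is bounded and the claim is trivial. Otherwise $\ln(y_1/y_2)=(n'-n)\ln\phi+O(1)$. Take $b$ from Lemma 2. Reflecting in $b_*$ if necessary, assume $\delta=m-b\ge0$. Note that $\delta y_1\le C$.

We call $(\chi_{y_1}-\chi_{y_2})(\gamma(z))$ the *weight* of a point $z$. It is at most $y_1$.

*Step 1: use of the symmetry.* Let $\vartheta=t_b^2/t_{b-1}^2$ if $b$ is a site, and $\vartheta=1$ otherwise. Replace the right half of the chain, beyond the central bond or bonds, by the mirror image of the left half. The function $f_+$ of this new chain is $\vartheta f_-$.

The two chains agree up to distance $c\phi^{n'}$. For large $K_2$, (B8) therefore holds with $f=\vartheta f_-$ at the apex of every $y$-cluster with $y_2\le y\le y_1$. At these apexes, Lemma 5 with small $\eta$ gives $|f_+|\asymp|f_-|\asymp|f_++f_-|$. By (C1),

$$\ln|f_\pm|=\ln|f_++f_-|+O(\ell)\qquad(y_2/2\le y\le y_1). \tag{D3}$$

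The product $e_+e_-o_+o_-$ is holomorphic off $\sigma$. Its modulus is $|f_+f_-|/|f_++f_-|^2=e^{O(\ell)}$. By (C2), its zeros have total weight $O(1)$. They include the zeros of $G_b$ and all zeros and poles of $f_+$ off $\sigma$. For the first run $b=m$, so that case is proved.

*Step 2: reduction to an absolute value.* Now let $\delta\asymp\phi^n$. Every solution satisfies $\psi(m)=\alpha e+\beta o$, where $\alpha,\beta$ are real polynomials of degree at most $\delta+1$.

The solution with coordinates $(1,f_0)$, where $f_0=-\alpha/\beta$, vanishes at $m$. Summation by parts shows that $f_0$ is a Herglotz function, or the constant $-1$ when $\delta=\frac12$. It also shows that (B8) holds for $f_0$ whenever $K/y\le\delta$. Define the tame function

$$X=\ln|f_+/f_0|.$$

The zeros and poles of $f_+/f_0$ have total weight $O(1)$, by Step 1 and $\delta y_1\le C$.

At the apexes of the $y_1$-clusters, $X=O(1)$. If $y_1<1$, this follows from Lemma 5 and Step 1 for large $K_2$. If $y_1=1$, it follows from tameness, since $f_+/f_0\to1$ uniformly as $z\to\infty$.

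By (B7) at $b$, and since $\delta y\le C$,

$$\Phi=\ln\frac{|\beta|^2\big(|f_+-f_0|^2+|f_-+f_0|^2\big)}{|f_++f_-|}+O(\ell).$$

The bracket is at least $\frac12|f_++f_-|^2$, and at least $\frac14|f_0|^2$ when $|f_0|\ge2|f_+|$. By (D3), it equals $\max(|f_0|,|f_+|)^2e^{O(\ell)}$. Hence

$$\ln|G_m|=\ln|\alpha\beta|+|X|+O(\ell).$$

The zeros of $\alpha\beta$ have total weight $O(1)$. Let $\xi(y)$ be the state average of $|X(\Theta_I)|$ over the $y$-clusters. Equations (C2) and (C3) now give

$$\Gamma(y,y_1)=\xi(y)+O(1)\qquad(y_2\le y\le y_1). \tag{D4}$$

*Step 3: upper bound.* Along the heights $2^{-i}y_1$, the process $\mathcal A_yX$ starts at $O(1)$ and has $O(n'-n)$ bounded increments. By (C2), its accumulated drift has $L^1$ norm $O(1)$. Its martingale part has $L^2$ norm $O(\sqrt{n'-n})$. With (D4), this is the upper bound.

*Step 4: lower bound.* Put $Z=\Gamma(y_2,y_1)+C$. The quantity $\Gamma(y,y_1)$ is monotone in $y$. By (D4), we may choose $C$ so that $Z\ge1$ and $\xi(y)\le Z$ throughout.

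For real $\zeta$, the function $\ln\cosh(X-\zeta)$ is tame, uniformly in $\zeta$. Its Laplacian is $|\nabla X|^2\operatorname{sech}^2(X-\zeta)$, minus point masses at the zeros and poles of $f_+/f_0$. Since $\ln\cosh$ is $1$-Lipschitz, (C2) gives

$$\int_{y_2}^{y_1/2}\int_0^\pi s\,|\nabla X|^2\operatorname{sech}^2(X-\zeta)\,dk\,ds\le CZ.$$

Integrate over $|\zeta|\le C_1Z+1$, with $C_1$ a large constant. The result is

$$\int_{y_2}^{y_1/2}\int_0^\pi s\,|\nabla X|^2\,\mathbf 1_{|X|\le C_1Z}\,dk\,ds\le CZ^2. \tag{D5}$$

We bound the left side from below. On each segment $I'+is$, with $I'$ an $s$-cluster, mark a point with $d\ge cs$. There $\arg f_+\in[c_1,\pi-c_1]$, by (B7) and (D3).

Put $y=2\pi s/c_1$. The real energies bordering the region $(I\times(0,y))\cap\mathcal C$ of a $y$-cluster form an interval, and different clusters give disjoint intervals. At most $2\delta+2$ of them contain a zero or pole of $f_0$. For $s\le cy_1$, the corresponding clusters hold at most a quarter of the states.

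For any other cluster, $f_0$ has constant sign on that interval. The maximum principle then puts $\arg f_0$ within $\pi s/y=c_1/2$ of $0$ or $\pi$ at height $s$. Also, by Markov's inequality, the $s$-clusters with $|X(\Theta_{I'})|>4Z$ hold at most a quarter of the states.

At least $c/s$ clusters remain. At their marked points, $|X|\le4Z+C$, and the argument of $f_+/f_0$ is at distance at least $c_1/2$ from $\pi\mathbb Z$. At the ends of the segment, $f_+/f_0$ is real or infinite. Hence $\log(f_+/f_0)$ travels a distance at least $c_1/2$ while $|X|\le C_1Z$.

By Cauchy–Schwarz, each remaining cluster contributes at least $c$ to the inner integral in (D5). That integral is thus at least $c/s$ for $y_2\le s\le cy_1$. We conclude that $c\ln(y_1/y_2)-C\le CZ^2$, which is the lower bound. ∎

*Proof of Theorem 1.* A run of length $r_i$ has $2r_i\le n'-n\le3r_i$. Summing Lemma 6 over the runs and using (C4) gives

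$$c\sum_{i\ge1}\sqrt{r_i}-CR-C\le\Gamma(m)\le C+C\sum_{i\ge1}\sqrt{r_i}.$$

By (D2), $R\le C(1+\Gamma(m))$. Substituting this in the left inequality proves (5). ∎

## Appendix E: Proof of Theorem 3

*(i)* Tameness and (C5) give $|G_j|\le L^C$, for every site $j$, on the middle half in $k$ of every band. Hence $|dk/dE|\le L^C$ there, and every band has width at least $L^{-C}$.

The polynomial $x_N$ has degree $L$, is bounded by $2$ on each band, and reaches modulus $a$ in each gap. Chebyshev's bound on the growth of polynomials shows that each gap is at least $cL^{-2}$ times as wide as an adjacent band.

The eigenvalues of the clean ring are the band edges with $x_N=2$. They are therefore simple and separated by at least $L^{-C}$. The standard perturbation bound for an isolated eigenvalue proves (i) for large $\kappa'$.

*(ii)* At most $3\sum_{R\le\epsilon N}\binom NR2^R$ paths have $\epsilon N$ turns or fewer. For small fixed $\epsilon$, this is below $\sqrt L$. Take any other site.

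By Theorem 2 and (C5), we have $|G_m|\ge L^{c_2}$ at the midpoint in $k$ of all but $CL^{1-c}$ bands. By Lemma 4, all but $CL^{1-\kappa}$ gaps have $h_j\le L^{\kappa-1}$. Take $\kappa$ small, and consider a gap $j$ with this height bound whose lower band has the midpoint bound.

Join the midpoints of the two adjacent bands by the following path in $\mathcal C$. Rise vertically to height $2y_*$ and move to the apex of the $y_*$-cluster. Continue through the apexes of the enclosing $2^iy_*$-clusters until one contains both bands. Then descend in the same way.

Apart from the two vertical end pieces, this path has $\int|d\Theta|/d\le C(1+\kappa\ln L)$. On the end pieces, $\ln|G_m|$ changes by $O(1)$, as in (C5). So $|G_m|\ge cL^{c_2-C\kappa}$ on the whole path. Its image in the energy plane, together with the conjugate curve, winds once around $\mu_j$ and around no other Dirichlet eigenvalue.

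Summing over periodic images gives the Green function of the clean ring:

$$G^\circ=G_m\,\frac{1+e^{iL\Theta}}{1-e^{iL\Theta}}.$$

On our path, $|G^\circ|\asymp|G_m|$. Let $\mathcal R_V$ be the resolvent of the perturbed ring. Let $\mathcal R_\infty$ be that of the open chain, extended by zero at $m$. The rank-one resolvent formula gives

$$\mathcal R_V-\mathcal R_\infty=\frac{\mathcal R_0|m\rangle\langle m|\mathcal R_0}{G^\circ(1+VG^\circ)},\qquad \|\mathcal R_V-\mathcal R_\infty\|=\frac{\sin\arg G^\circ}{|1+VG^\circ|\operatorname{Im}z}.$$

By (B5), $|dz|/\operatorname{Im}z\le2|d\Theta|/d$. On the end pieces this is at most $C\,dy/y$. There we also have $\sin\arg G^\circ\le CLy$, because $\arg G^\circ$ is bounded and harmonic above the band and is identically $0$ or $\pi$ on it.

Integrating around the contour, the spectral projections of the two operators differ in norm by at most

$$\frac{C\ln L}{|V|\,L^{c_2-C\kappa}}\le CL^{-\kappa},$$

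provided $|V|\ge L^{-\kappa}$ and $\kappa$ is small. The projection of the open chain has rank one. For large $L$, that of the perturbed ring has rank one too, and the two eigenvectors are within $CL^{-\kappa}$ after a choice of sign. Different gaps enclose disjoint energy intervals and so give different eigenvectors. ∎
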